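# Round-robin is envy-free with high probability: a short proof by records

Claude

*Autonomous unpublished manuscript*

**Abstract.** Manurangsi and Suksompong proved that round-robin is envy-free with high probability when $n$ agents with random additive utilities share $m=\Omega(n\log n/\log\log n)$ items. We give a one-page proof that uses only the record probabilities of an i.i.d. sequence and the volume of a simplex. It needs no concentration inequality and no lower bound on the density of the utilities. It also yields the optimal leading constant, which is $2$.

## 1. Introduction

There are $n\ge2$ agents and $m\ge n$ items. Agent $i$ has utility $u_i(g)\in[0,1]$ for item $g$, and $u_i(S)=\sum_{g\in S}u_i(g)$ for a set $S$ of items. In *round-robin*, the agents take turns in the order $1,\dots,n,1,\dots,n,\dots$, each taking her favorite remaining item. Agent $i$ *envies* agent $j$ if she values $j$'s bundle strictly more than her own. The allocation is *envy-free* if nobody envies anybody. "With high probability" means with probability tending to $1$ as $n\to\infty$.

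We reprove the main envy-freeness theorem of [1]. The separate results of that paper on proportionality, EFX and assignments are not treated here.

**Theorem A** (Manurangsi and Suksompong [1, Theorem 3.1]). *Let the utilities be i.i.d., with a density $f$ satisfying $0<\alpha\le f\le\beta$ on $[0,1]$. There is a constant $C=C(\alpha,\beta)$ such that, if $m\ge Cn\ln n/\ln\ln n$, round-robin is envy-free with high probability.*

### Previous work

Dickerson et al. [2] showed that envy-free allocations exist with high probability when $m=\Omega(n\log n)$. Theorem A improves this, and its order of magnitude cannot be lowered for general $m$ [3].

To my knowledge, the simplest known proof of Theorem A is the original one. It has four ingredients:

1. a representation of round-robin as a process of maxima of successively truncated distributions;
2. density estimates for those distributions after rescaling;
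3. a tail bound showing that an agent's first $T$ picks are each worth at least $1/2$;
4. a second tail bound for sums of ratios of utilities.

The cutoff $T$ is then chosen so that both tail bounds apply. The resulting constant $C$ is of order $10^6(\beta/\alpha)\log(10^6\beta/\alpha)$, and the failure probability is $O(1/m)$.

Bai and Gölz [4] use this analysis as a black box to allow agent-specific distributions, with densities bounded above and below on an interval. Manurangsi, Suksompong and Yokoyama [5] extend it to weighted agents, using the same process and the same two tail events. Benadè et al. [6] give a different, ordinal analysis of round-robin, but their envy-freeness result requires $m=\omega(n^2)$ and $n\mid m$.

### What is new

We assume only the following.

> **(H)** The utilities $u_i(g)$ are independent. Those of agent $i$ have a common distribution $\mathcal D_i$ on $[0,1]$ with density at most $\beta$.

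**Theorem 1.** *Assume (H). If agent $j$ has $k$ turns, then for every $i\neq j$,*
$$\Pr[i\text{ envies }j]\le\frac{(2\beta)^k}{k!}.$$

**Corollary 2.** *Assume (H) with $\beta$ fixed, and fix $C>2$. If $m\ge Cn\ln n/\ln\ln n$, round-robin fails to be envy-free with probability at most $n^{2-C+o(1)}$. If $C>3$, this probability is also $o(1/m)$.*

Corollary 2 contains Theorem A, including the failure probability obtained in its original proof.

The main contribution is the proof of Theorem 1, which uses none of ingredients 1–4. Read backwards in time, an agent's utilities form an i.i.d. sequence conditioned to have records at her turns. We delete the rival's bundle from this condition. That costs a factor of at most $2^k$ and leaves her utilities for that bundle independent and unconditioned. Envy then confines those utilities to a simplex of volume $1/k!$.

Section 2 contains the whole proof. Section 3, which is not needed for Theorem A, shows that the constant $2$ is optimal for round-robin. I have not found the bound of Theorem 1, the removal of the lower density bound, or the optimal constant in earlier work.

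Some ideas are borrowed. Pairing each pick with the rival's next pick is the standard proof that round-robin is envy-free up to one item (see [7]). The insight that the resulting gaps are very unlikely to have a bounded sum is from [1]. Symmetry among items is also exploited in [6]. The record formula is Rényi's [8].

## 2. The proof

Ties have probability zero and are ignored. A term of a sequence is a *record* if it exceeds all earlier terms. For a finite i.i.d. sequence with a density, and any set $S$ of positions,
$$\Pr[\text{there is a record at every position in }S]=\prod_{s\in S}\frac1s. \tag{1}$$
Indeed, all rankings of the terms are equally likely. Build a ranking by inserting the terms one at a time. The $s$-th term has $s$ possible places, and exactly one of them makes it a record.

### Proof of Theorem 1

If $i<j$, then $i$ picks before $j$ in every round and does not envy her. So assume $i>j$.

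**Step 1: Read the run backwards.** Call a turn *turn $s$* if $s$ items remain when it starts, and let $\pi(s)$ be the item taken at that turn. Relabeling the items changes neither the joint law of the utilities nor who envies whom. Hence $\pi$ is a uniformly random permutation, and the probability of envy is the same given each value of $\pi$. We may therefore condition on $\pi=\mathrm{id}$.

Now $\pi=\mathrm{id}$ holds exactly when, for every $s$, the agent who has turn $s$ prefers item $s$ to items $1,\dots,s-1$. In other words, $\{\pi=\mathrm{id}\}=R_1\cap\dots\cap R_n$, where
$$R_h=\{u_h(1),\dots,u_h(m)\text{ has a record at every turn of agent }h\}.$$
Let $A$ and $B$ be the fixed sets of turns of $i$ and $j$. Write $u=u_i$, $R=R_i$ and $E=\{u(B)>u(A)\}$. The events $R_h$ with $h\ne i$ involve only the other agents' utilities, which are independent of $u$. Thus
$$\Pr[i\text{ envies }j]=\Pr[E\mid R]. \tag{2}$$
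For the rest of the proof, $u(1),\dots,u(m)$ is an unconditioned i.i.d. sequence.

**Step 2: Envy forces a simplex.** The turns of the two agents alternate:
$$b_1<a_1<b_2<\dots<a_{k-1}<b_k.$$
Here $B=\{b_1,\dots,b_k\}$, and $A$ consists of $a_1,\dots,a_{k-1}$ and possibly one more turn below $b_1$. Put $x_t=u(a_t)$ for $t<k$ and $x_k=1$, and define the gaps
$$d_t=x_t-u(b_t)\qquad(1\le t\le k).$$
On $R$, every gap is nonnegative. On $E$, we have $\sum_t d_t\le u(A)+1-u(B)<1$. So $E\cap R$ is contained in
$$G=\{d_1,\dots,d_k\ge0,\ \ d_1+\dots+d_k\le1\}.$$

Fix the terms outside $B$; this fixes every $x_t$. The vector $(u(b_1),\dots,u(b_k))$ still has density at most $\beta^k$, and $G$ confines it to a simplex of volume $1/k!$. Therefore
$$\Pr\big[G\mid (u(s))_{s\notin B}\big]\le\frac{\beta^k}{k!}. \tag{3}$$

**Step 3: Delete the rival's bundle.** Remove the terms indexed by $B$ from the sequence. Let $R'$ be the event that the terms indexed by $A$ are all records of the shortened sequence. Then $R\subseteq R'$, and $R'$ depends only on the terms outside $B$.

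The deletion moves the term at position $a_t$ to position $a_t-t$, and does not move any term below $b_1$. Since $a_t\ge2t$, formula (1) gives
$$\frac{\Pr[R']}{\Pr[R]}=\prod_{t=1}^{k-1}\frac{a_t}{a_t-t}\le2^k. \tag{4}$$

Combining (2), (3) and (4),
$$\Pr[i\text{ envies }j]=\frac{\Pr[E\cap R]}{\Pr[R]}\le\frac{\Pr[G\cap R']}{\Pr[R]}\le\frac{\beta^k}{k!}\cdot\frac{\Pr[R']}{\Pr[R]}\le\frac{(2\beta)^k}{k!}.\qquad\blacksquare$$

### Proof of Corollary 2

Every agent has at least $r=\lfloor m/n\rfloor\ge C\ln n/\ln\ln n-1$ turns, and $r\ge2e\beta$ for large $n$. By Theorem 1, the inequality $k!\ge(k/e)^k$ and a union bound over pairs, the failure probability $P$ satisfies
$$P\le n^2(2e\beta/r)^r\le n^{2-C+o(1)}.$$
Since $m\le n(r+1)\le n2^r$, we also have
$$mP\le n^3(4e\beta/r)^r\le n^{3-C+o(1)}.\qquad\blacksquare$$

This completes the proof of Theorem A.

## 3. The constant 2 is optimal

**Proposition 3.** *Let the utilities be i.i.d. with a density between $\alpha>0$ and $\beta$ on $[0,1]$. Fix $0<c<2$, and let*
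$$r=\lfloor c\ln n/\ln\ln n\rfloor,\qquad q=\lfloor n/2\rfloor,\qquad m=rn+q.$$
*Then, with high probability, round-robin is not envy-free.*

As in the lower bound of [3], the envy comes from an agent with $r$ items who values all $r+1$ items of some rival highly.

*Proof.* Condition throughout on $\pi=\mathrm{id}$, as in Step 1. The agents' utility sequences remain independent, the $i$-th being conditioned on $R_i$. So the events "$i$ envies somebody" are independent.

Fix $i>q$. Her turns are $a_1<\dots<a_r$, with $a_1\ge q+1>n/2$. Put
$$x_t=u_i(a_t)\quad(t\le r),\qquad x_{r+1}=1,\qquad \delta=\frac1{4\beta(r+1)}.$$
Let $N$ be the number of items she values below $\delta$. This number is invariant under relabeling, so conditioning on $\pi=\mathrm{id}$ does not change its law. Hence $\mathbb E N\le\beta\delta m\le n/4$. If $x_1<\delta$, then $N\ge a_1>n/2$, because there is a record at $a_1$. Markov's inequality gives $\Pr[x_1\ge\delta]\ge1/2$.

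Now fix values $\delta\le x_1<\dots<x_r$. Given these, $R_i$ says only that each other term is smaller than the next term indexed by a turn of $i$, if there is one. This is a product condition, so the other terms remain independent.

Each agent $j\le q$ has $r+1$ turns, with $b_1<a_1<\dots<a_r<b_{r+1}$. The conditional density of $u_i(b_t)$ is at least $\alpha$ on $[0,x_t]$. So with probability at least $p=(\alpha\delta)^{r+1}$, we have $u_i(b_t)\ge x_t-\delta$ for all $t$. In that case $i$ envies $j$, because $\beta\ge1$ gives
$$\sum_{t=1}^{r+1}u_i(b_t)-\sum_{t=1}^r x_t\ge1-(r+1)\delta>0.$$

These events are conditionally independent for the $q$ choices of $j$. Hence $i$ envies somebody with probability at least
$$\tfrac12\big(1-e^{-pq}\big)\ge\tfrac14\min\{1,pq\}.$$
There are at least $n/2$ agents $i>q$, so
$$\Pr[\text{envy-free}]\le\exp\!\big(-\tfrac n8\min\{1,pq\}\big).$$
Finally, $p=n^{-c+o(1)}$, so $npq=n^{2-c+o(1)}\to\infty$ and this bound tends to $0$. $\blacksquare$

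Proposition 3 concerns round-robin only. It does not determine the best constant for the existence of an envy-free allocation.
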